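\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lk}{\mathrm{lk}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title[The Torres formula for the $L^2$-Alexander torsions]{A short proof of the Torres formula for the $L^2$-Alexander torsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ben Aribi's Torres-like formula for the $L^2$-Alexander torsions of links. The gluing formula and the sum formula for $L^2$-torsion are replaced by a factorization of one boundary operator. The same argument applies to arbitrary Dehn fillings.
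\end{abstract}

\maketitle

\section{Introduction}

What does an invariant of a link remember about its sublinks? For the Alexander polynomial, G.~Torres \cite{Torres} showed that setting one variable equal to $1$ gives the polynomial of the remaining components, times a factor determined by linking numbers. The $L^2$-Alexander torsions were introduced by J.~Dubois, S.~Friedl and W.~L\"uck \cite{DFL}, following work of W.~Li and W.~Zhang on knots \cite{LZ}. They assign a function $T^{(2)}_{L,(n_1,\ldots,n_c)}(\gamma)$ of $t>0$ to a link $L$, an integer $n_i$ for each component, and a homomorphism $\gamma$ defined on the link group $G_L$. F.~Ben Aribi \cite[Theorem 4.4]{BA} proved that they obey the following analogue of Torres's formula, in which $\doteq$ means equality up to a factor $t^m$ with $m\in\Z$.

\begin{maintheo}[Theorem \ref{thm:torres}]
Let $L=L_1\cup\ldots\cup L_c$ be a link, let $L'=L\setminus L_c$, and let $Q\colon G_L\to G_{L'}$ be induced by the inclusion of the exteriors. Suppose that $\gamma\colon G_{L'}\to G$ is admissible for $(n_1,\ldots,n_{c-1})$ and that $\gamma\circ Q$ sends the preferred longitude of $L_c$ to an element of infinite order. Then
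$$T^{(2)}_{L',(n_1,\ldots,n_{c-1})}(\gamma)(t)\ \doteq\
\frac{T^{(2)}_{L,(n_1,\ldots,n_{c-1},0)}(\gamma\circ Q)(t)}
{\max(1,t)^{|\lk(L_1,L_c)n_1+\ldots+\lk(L_{c-1},L_c)n_{c-1}|}}.$$
Moreover, for each $t>0$, the chain complex defining one of these torsions is weakly acyclic and of determinant class if and only if the other is.
\end{maintheo}

The proof in \cite{BA} computes the torsion of products $W\times S^1$, specializes to the torus and the solid torus, and then applies a Mayer--Vietoris gluing formula. That formula rests on the sum formula for short exact sequences of Hilbert chain complexes \cite[Theorem 3.35 (1)]{Luck}. The last assertion of the Main Theorem is stated in one direction in \cite{BA}; the converse is obtained in \cite{BA2} from a stronger gluing formula.

For finite-dimensional coefficients, there are proofs by Fox calculus (Torres \cite{Torres}, T.~Morifuji \cite{Morifuji}) and by Reidemeister torsion (V.~Turaev \cite{Turaev}, P.~S.~Seong \cite{Seong}). Seong applies the multiplicativity of torsion to the pair formed by the two link exteriors. In the $L^2$ setting this would avoid the torus, but it would again rely on the sum formula. The latter is more delicate than its classical model, because a weakly acyclic complex need not be contractible.

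The proof given here uses no exact sequence of complexes and no torsion of an auxiliary space. Erasing $L_c$ adds a $2$-cell and a $3$-cell to the exterior. We observe that the old and new boundary operators $\partial_p$ and $\partial'_p$ are related by
$$\partial'_3=F\circ(\partial_3\oplus\Id),\qquad \partial'_2\circ F=\begin{pmatrix}\partial_2&0\end{pmatrix},$$
where $F$ is the triangular operator that replaces the new $2$-cell with the boundary of the new $3$-cell. So the two complexes differ only in the side of the $2$-chains on which $F$ is placed, and their torsions differ by $\det F$. Up to a monomial, this determinant is the denominator in the Main Theorem. The analytic input consists of rank--nullity, the product and triangular rules for determinants, and Jensen's formula.

The two-cell description of a Dehn filling is classical and also appears in \cite[Section 4.2]{BA}. Lemma \ref{lem:slide}, which we prove directly, is a version of the familiar change-of-basis rule for torsions (compare \cite[Section 3.3]{Luck}). Our contribution is the reduction of the theorem to this rule by the factorization above.

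Section \ref{sec:prelim} fixes notation and lists the facts that we quote. The proof occupies Sections \ref{sec:first} and \ref{sec:dehn}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Links}

Links in $S^3$ have ordered, oriented components. For a link $L$ with $c$ components, $M_L$ is its exterior, $G_L=\pi_1(M_L)$ is its group, and $\alpha_L\colon G_L\to\Z^c$ is the abelianization sending the meridians to the standard basis. Every homomorphism $G_L\to\Z$ has the form $(n_1,\ldots,n_c)\circ\alpha_L$.

\subsection{The Fuglede--Kadison determinant}

Let $G$ be a countable group. By a \emph{module} we mean a finitely generated Hilbert $\NN(G)$-module, and by a \emph{morphism} a bounded $G$-equivariant operator. We write $\dim$ for the von Neumann dimension. Operator matrices act on column vectors.

For a morphism $f$, let $\nu_f$ be the von Neumann trace of the spectral measure of $(f^*f)^{1/2}$. The \emph{Fuglede--Kadison determinant} of $f$ is
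$$\det f=\exp\int_{(0,\infty)}\ln x\ d\nu_f(x)\ \in[0,\infty),$$
and $f$ is \emph{of determinant class} if $\det f>0$. By definition, $\det f$ does not change if we shrink the target to a submodule containing the image, discard an orthogonal summand of the source on which $f$ vanishes, or replace $f$ with $f\oplus\Id$.

We quote three basic rules from \cite[Theorem 1.12 (1), (2) and Theorem 3.14 (1), (2)]{Luck}. The last two hold whether or not the determinants vanish.

\begin{proposition}\label{prop:rules}
\leavevmode
\begin{enumerate}
\item Only the zero module has dimension $0$, and every morphism $f\colon U\to V$ satisfies $\dim U=\dim\Ker f+\dim\overline{\Img f}$.
\item If $f\colon U\to V$ has dense image and $h\colon V\to W$ is injective, then $\det(hf)=\det h\cdot\det f$.
\item If $f_1$ has dense image and $f_2$ is injective, then
$$\det\begin{pmatrix}f_1&*\\0&f_2\end{pmatrix}=\det f_1\cdot\det f_2.$$
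\end{enumerate}
\end{proposition}

We also need one standard computation (see \cite[Lemma 2.8]{DFL}). Let $R_g$ denote right multiplication by $g\in G$ on $\ell^2(G)$.

\begin{lemma}\label{lem:jensen}
If $g$ has infinite order and $s>0$, then $sR_g-\Id$ is injective and has determinant $\max(1,s)$.
\end{lemma}

\begin{proof}
All nonzero powers of the unitary $R_g$ have trace $0$, so the trace of its spectral measure is the uniform probability measure on the circle. This measure has no atoms, which gives injectivity. By Jensen's formula, the logarithm of the determinant is $\frac1{2\pi}\int_0^{2\pi}\ln|se^{i\theta}-1|\,d\theta=\ln\max(1,s)$.
\end{proof}

\subsection{$L^2$-Alexander torsions}

Let $C_*$ be a finite chain complex of modules. Its \emph{$L^2$-Betti numbers} are the dimensions of the modules $\Ker\partial_p/\overline{\Img\partial_{p+1}}$. It is \emph{weakly acyclic} if these all vanish, and \emph{of determinant class} if every $\partial_p$ is. When both conditions hold, we put
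$$T^{(2)}(C_*)=\prod_p(\det\partial_p)^{(-1)^p}>0.$$
In all other cases we put $T^{(2)}(C_*)=0$.

Let $X$ be a finite connected CW-complex with fundamental group $\pi$. Given homomorphisms $\phi\colon\pi\to\Z$ and $\gamma\colon\pi\to G$, the triple $(X,\phi,\gamma)$ is \emph{admissible} if $\phi$ factors through $\gamma$. For $t>0$, let $a\in\pi$ act on the right of $\ell^2(G)$ by $t^{\phi(a)}R_{\gamma(a)}$, and set
$$C^{(2)}_*(X,\phi,\gamma,t)=\ell^2(G)\otimes_{\Z[\pi]}C_*(\widetilde X).$$
An oriented lift of each cell identifies every term with a sum of copies of $\ell^2(G)$. The \emph{$L^2$-Alexander torsion} $T^{(2)}(X,\phi,\gamma)(t)$ is the torsion of this complex. For links we abbreviate
$$T^{(2)}_{L,(n_1,\ldots,n_c)}(\gamma)=T^{(2)}\bigl(M_L,(n_1,\ldots,n_c)\circ\alpha_L,\gamma\bigr).$$

As in \cite{DFL,BA}, the invariant of a compact $3$-manifold is this function, computed from any cell structure and any lifts, and taken up to a factor $t^m$ with $m\in\Z$ independent of $t$. The independence of these choices is what gives the Main Theorem its meaning. We make no other use of it, since we prove an exact identity for compatible choices.

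\section{A first formula}\label{sec:first}

\begin{lemma}\label{lem:slide}
Consider morphisms
$$B_3\xrightarrow{\ f\ }B_2\xrightarrow{\ F\ }B_2\xrightarrow{\ h\ }B_1\xrightarrow{\ d\ }B_0$$
with $hFf=0$ and $dh=0$, where $F$ is injective and $\det F>0$. Then the complexes
\begin{align*}
D_*&=\bigl(0\to B_3\xrightarrow{\ \ f\ \ }B_2\xrightarrow{\ hF\ }B_1\xrightarrow{\ d\ }B_0\to0\bigr),\\
E_*&=\bigl(0\to B_3\xrightarrow{\ Ff\ }B_2\xrightarrow{\ \ h\ \ }B_1\xrightarrow{\ d\ }B_0\to0\bigr)
\end{align*}
have the same $L^2$-Betti numbers, and $T^{(2)}(D_*)=\det F\cdot T^{(2)}(E_*)$.
\end{lemma}

\begin{proof}
Let $W=\Ker h$ and $Z=\Ker(hF)=F^{-1}(W)$. Since $F(Z)\subset W$, we can write
$$F=\begin{pmatrix}F_1&*\\0&F_2\end{pmatrix}\colon Z\oplus Z^\perp\longrightarrow W\oplus W^\perp.$$
The block $F_1$ is injective because $F$ is, and $F_2$ is injective because $Z=F^{-1}(W)$. Hence $\dim Z\leq\dim W$ and $\dim Z^\perp\leq\dim W^\perp$. On each side the dimensions add up to $\dim B_2$, so both inequalities are equalities, and $F_1$ and $F_2$ have dense image. By the triangular rule,
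$$\det F_1\cdot\det F_2=\det F>0.$$

We have $\Ker(Ff)=\Ker f$ and $\dim W=\dim Z$. Thus corresponding differentials of $D_*$ and $E_*$ have kernels of equal dimension, and the Betti numbers agree by rank--nullity. If they are not all zero, both torsions vanish.

If they are all zero, then $f$ has dense image in $Z$, and $Ff=F_1f$. Also, $hF$ vanishes on $Z$ and equals $h|_{W^\perp}\circ F_2$ on $Z^\perp$, where $h|_{W^\perp}$ is injective. The product rule gives
$$\det(Ff)=\det F_1\cdot\det f,\qquad \det(hF)=\det h\cdot\det F_2.$$
As $\det F_1$ and $\det F_2$ are positive, either neither complex is of determinant class and both torsions vanish, or both are and
\[
T^{(2)}(D_*)=\frac{\det(hF)}{\det d\cdot\det f}
=\frac{\det F_1\cdot\det F_2\cdot\det h}{\det d\cdot\det(Ff)}
=\det F\cdot T^{(2)}(E_*).\qedhere
\]
\end{proof}

\section{Dehn surgery formulas}\label{sec:dehn}

\subsection{Filling a boundary torus}

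Let $M$ be a compact connected $3$-manifold, and let $N=M\cup(S^1\times D^2)$ be obtained by identifying $S^1\times\partial D^2$ with a component of $\partial M$. Take $(1,1)$ as base point. Let $Q\colon\pi_1(M)\to\pi_1(N)$ be induced by inclusion, and let $\lambda\in\pi_1(N)$ be the class of $S^1\times\{1\}$.

Triangulate $M$ so that the meridian $\{1\}\times\partial D^2$ is a subcomplex. We obtain a cell structure on $N$ by adding the $2$-cell $\Delta=\{1\}\times D^2$ and the $3$-cell $\rho$ given by cutting the solid torus along $\Delta$.

Lift the cells of $M$ to $\widetilde M$, and use their images under the natural map $\widetilde M\to\widetilde N$ as lifts in $\widetilde N$. Let $\widetilde\Delta$ be the lift of $\Delta$ through the base point. One lift $\widetilde\rho$ of $\rho$ is a cylinder running from $\widetilde\Delta$ to $\lambda\widetilde\Delta$, and its side lies over $M$. We orient it so that
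\begin{equation}\label{eq:cylinder}
\partial\widetilde\rho=(\lambda-1)\widetilde\Delta+(\text{a chain lying over }M).
\end{equation}

\begin{proposition}\label{prop:filling}
Let $(N,\phi,\gamma)$ be admissible, with $\gamma(\lambda)$ of infinite order. With the cells and lifts above, for every $t>0$,
$$T^{(2)}(M,\phi\circ Q,\gamma\circ Q)(t)=\max\bigl(1,t^{\phi(\lambda)}\bigr)\cdot T^{(2)}(N,\phi,\gamma)(t).$$
\end{proposition}

\begin{proof}
Write $(C_*,\partial_*)=C^{(2)}_*(M,\phi\circ Q,\gamma\circ Q,t)$ and $(C'_*,\partial'_*)=C^{(2)}_*(N,\phi,\gamma,t)$. The boundaries in $\widetilde N$ of the cells of $M$ are obtained from those in $\widetilde M$ by applying $Q$ to the coefficients. So $C'_*$ consists of the subcomplex $C_*$ and one further summand $\ell^2(G)$ in each of the degrees $2$ and $3$. By \eqref{eq:cylinder}, there are morphisms $a$ and $b$ such that
$$\partial'_1=\partial_1,\qquad
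\partial'_2=\begin{pmatrix}\partial_2&a\end{pmatrix},\qquad
\partial'_3=\begin{pmatrix}\partial_3&b\\0&u\end{pmatrix},\qquad
\text{where } u=t^{\phi(\lambda)}R_{\gamma(\lambda)}-\Id.$$
Define an endomorphism of $C'_2=C_2\oplus\ell^2(G)$ by
$$F=\begin{pmatrix}\Id&b\\0&u\end{pmatrix}.$$
By Lemma \ref{lem:jensen} and the triangular rule, $F$ is injective and $\det F=\max(1,t^{\phi(\lambda)})$. The second column of $\partial'_2\partial'_3=0$ reads $\partial_2b+au=0$. Therefore
$$\partial'_3=F\circ(\partial_3\oplus\Id),\qquad \partial'_2\circ F=\begin{pmatrix}\partial_2&0\end{pmatrix}.$$

Apply Lemma \ref{lem:slide} with $f=\partial_3\oplus\Id$, $h=\partial'_2$ and $d=\partial_1$. Then $E_*=C'_*$, while $D_*$ has differentials $\partial_3\oplus\Id$, $\begin{pmatrix}\partial_2&0\end{pmatrix}$ and $\partial_1$. Thus $D_*$ has the same homology and the same three determinants as $C_*$, and
\[
T^{(2)}(C_*)=T^{(2)}(D_*)=\det F\cdot T^{(2)}(C'_*).\qedhere
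\]
\end{proof}

\begin{remark}
The operator $u$ has no bounded inverse when $t=1$ or $\phi(\lambda)=0$, so the two new cells cannot always be cancelled by row and column operations. The factorization never inverts $u$, and so these cases need no separate treatment. Since the filling slope was arbitrary, Proposition \ref{prop:filling} also gives the general surgery formulas of \cite[Propositions 4.2 and 4.3]{BA}.
\end{remark}

\subsection{Erasing a component}

Let $L=L_1\cup\ldots\cup L_c$ and $L'=L\setminus L_c$. Let $Q\colon G_L\to G_{L'}$ be induced by the inclusion $M_L\subset M_{L'}$, and let $\lambda_c\in G_L$ be the class of a preferred longitude of $L_c$.

\begin{theorem}\label{thm:torres}
Let $n_1,\ldots,n_{c-1}$ be integers, and put
$$\phi=(n_1,\ldots,n_{c-1})\circ\alpha_{L'},\qquad k=\sum_{i=1}^{c-1}\lk(L_i,L_c)\,n_i.$$
Suppose that $(M_{L'},\phi,\gamma)$ is admissible and that $\gamma(Q(\lambda_c))$ has infinite order. Then, for each $t>0$, the complex $C^{(2)}_*(M_L,(n_1,\ldots,n_{c-1},0)\circ\alpha_L,\gamma\circ Q,t)$ is weakly acyclic and of determinant class if and only if $C^{(2)}_*(M_{L'},\phi,\gamma,t)$ is, and
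$$T^{(2)}_{L',(n_1,\ldots,n_{c-1})}(\gamma)(t)\ \doteq\
\frac{T^{(2)}_{L,(n_1,\ldots,n_{c-1},0)}(\gamma\circ Q)(t)}{\max(1,t)^{|k|}}.$$
\end{theorem}

\begin{proof}
The manifold $M_{L'}$ is the union of $M_L$ and a closed tubular neighbourhood of $L_c$. Identify this neighbourhood with $S^1\times D^2$ so that $S^1\times\{1\}$ is the preferred longitude. Then $\lambda=Q(\lambda_c)$ is homologous to $L_c$ in $M_{L'}$, so $\phi(\lambda)=k$. The map $Q$ kills the meridian of $L_c$ and preserves the other meridians, so $\phi\circ Q=(n_1,\ldots,n_{c-1},0)\circ\alpha_L$. Proposition \ref{prop:filling} now gives, for all $t>0$,
$$T^{(2)}_{L,(n_1,\ldots,n_{c-1},0)}(\gamma\circ Q)(t)=\max(1,t^k)\cdot T^{(2)}_{L',(n_1,\ldots,n_{c-1})}(\gamma)(t).$$
A torsion is nonzero exactly when its complex is weakly acyclic and of determinant class, which proves the equivalence. The formula follows from the identity $\max(1,t^k)=t^{\min(k,0)}\max(1,t)^{|k|}$.
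\end{proof}

\end{document}
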